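\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z} \def\R{\mathbb R} \def\C{\mathbb C}
\def\Tr{{\rm Tr}} \def\st{{\rm star}} \def\id{{\rm id}} \def\Or{{\rm O}}

\title{Trickle groups are linear and virtually special}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The trickle group of a trickle graph with $n$ vertices is shown to embed in the compact group $\Or(2n)$, and in $\Or(n)$ if its generators are involutions. Both bounds are optimal for real representations. The group is also shown to be virtually compact special, and a virtual retract of a finite extension of a graph product of cyclic groups. It is therefore residually finite and linear over $\Z$, and its word problem is solvable in linear time. For quandle products of finitely many groups, residual finiteness is characterized, and virtual compact specialness is shown to pass from the factors to the product when the holonomy is finite.

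\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F65, Secondary: 20E26, 20F10, 20F36, 20F55.

\smallskip\noindent
{\bf Keywords\ \ } Trickle groups, cactus groups, quandle products, linearity, residual finiteness, special cube complexes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A presentation whose relations have the form $xy=zx$ may define a group as tame as a right-angled Artin group, or a group with no faithful finite-dimensional representation, such as Thompson's group $F$. The \emph{trickle groups} of Bellingeri, Godelle and Paris \cite{BGP} are defined by such relations, together with relations $x^\mu=1$, under the control of a graph $\Gamma$ with partially ordered vertices. They include graph products of cyclic groups, cactus groups, and finite index subgroups of virtual cactus groups. The main theorem of \cite{BGP} is a terminating and confluent rewriting system, which solves the word problem when $\Gamma$ is finite. Question (3) in the introduction of that paper asks whether trickle groups are residually finite.

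Genevois \cite{Gen25} placed trickle groups in the larger class of \emph{quandle products}. He showed that these have quasi-median Cayley graphs, and deduced cubulation results and decompositions into iterated semidirect products. Linearity, to our knowledge, has been obtained only for particular families. Hsu and Wise \cite{HsW} treated graph products of cyclic groups. Mostovoy \cite{Mos} and Yu \cite{Yu} embedded cactus groups of finite Coxeter groups in finite extensions of right-angled Coxeter groups. Most recently, Gobet \cite{Gob} gave a faithful complex representation of dimension $|V(\Gamma)|$ when $\Gamma$ is complete, and asked for an extension to other trickle graphs.

We prove linearity for every finite trickle graph, with the best possible bound on the real dimension. If $\Gamma$ has $n$ vertices, then $\Tr(\Gamma)$ embeds in $\Or(2n)$, and in $\Or(n)$ if all generators are involutions (see Theorem \ref{thmA}). The representation is a variant of one introduced by Davis, Januszkiewicz and Scott \cite{DJS} for mock reflection groups (see also \cite{Yu}), whose faithfulness they left open. Their bilinear form has one parameter. Ours has one parameter for each level of the partial order, and generators that are not involutions act by rotations. The extra parameters are needed: with a single one, the representation can be unfaithful for all its values (see Subsection \ref{sub32}).

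The same construction over $\Z/4\Z$ extends the partial automorphisms that define $\Tr(\Gamma)$ to automorphisms of a finite graph, in a way that respects the defining relations (see Proposition \ref{propB}). This is an equivariant version, for trickle graphs, of Hrushovski's extension theorem \cite{Hru}, and the graph resembles the one used in \cite{HKN}. It allows us to run the embedding of Mostovoy and Yu for all finite trickle graphs, and in fact for quandle products. We deduce that $\Tr(\Gamma)$ is virtually compact special in the sense of Haglund and Wise \cite{HW} (see Theorems \ref{thmC} and \ref{thmD}). This answers the question on residual finiteness, and it improves the solution to the word problem to linear time.

The graph must be finite, since Thompson's group $F$ is a trickle group \cite[Theorem 3.15]{BGP} and is not residually finite. The partial order cannot be dispensed with either (see Subsection \ref{sub33}). We do not know the optimal bound for complex representations, which lies between $n$ and $2n$. Nor do we decide whether the one-parameter representation is faithful for cactus groups.

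Section \ref{sec2} contains the definitions and the statements, and Section \ref{sec3} contains examples. Section \ref{sec4} develops the common tools. Faithfulness is proved in Section \ref{sec5}, the embedding into graph products in Section \ref{sec6}, and virtual specialness in Section \ref{sec7}.

\section{Definitions and statements}\label{sec2}

\subsection{Trickle groups and quandle products}\label{sub21}

From now on all graphs are finite and simplicial. The star $\st_x(\Gamma)$ is the full subgraph spanned by $x$ and its neighbors. Given a partial order on $V=V(\Gamma)$, we write $x\parallel y$ if $x$ and $y$ are incomparable.

\begin{defin}[\cite{BGP}]
A \emph{trickle graph} is a graph $\Gamma$ with a partial order $\le$ on $V$, labels $\mu(x)\in\{2,3,\dots,\infty\}$, and automorphisms $\varphi_x$ of $\st_x(\Gamma)$, subject to the following.
\begin{itemize}
\item[(a)] Distinct comparable vertices are adjacent.
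\item[(b)] If $x,y$ are adjacent, $x\parallel y$ and $z\le y$, then $x,z$ are adjacent and $x\parallel z$.
\item[(c)] $\varphi_x$ is an automorphism for the order.
\item[(d)] $\varphi_x(y)=y$ unless $y<x$.
\item[(e)] $\varphi_x^{\mu(x)}=\id$ if $\mu(x)$ is finite.
\item[(f)] $\varphi_x$ preserves $\mu$.
\item[(g)] $\varphi_x\varphi_y(z)=\varphi_{\varphi_x(y)}\varphi_x(z)$ if $z<y<x$.
\end{itemize}
The \emph{trickle group} $\Tr(\Gamma)$ is generated by $V$, with relations $x^{\mu(x)}=1$ for $\mu(x)$ finite, and $\varphi_x(y)\,x=\varphi_y(x)\,y$ for $x,y$ adjacent.
\end{defin}

A \emph{decorated graph} is a graph $\Lambda$ with a non-trivial group $G_\lambda$ at each vertex. An automorphism of it is a graph automorphism $f$ together with isomorphisms $G_\lambda\to G_{f(\lambda)}$, also denoted by $f$. The non-trivial elements of the $G_\lambda$ are called \emph{syllables}. The \emph{graph product} $P(\Lambda)$ is the quotient of the free product of the $G_\lambda$ in which groups at adjacent vertices commute.

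The next definition is that of \cite{Gen25}, written in the notation of trickle graphs.

\begin{defin}
A \emph{quandle system} is a decorated graph $\Gamma$ with a partial order satisfying (a) and (b), and for each vertex $x$ an action $g\mapsto\varphi_g$ of $G_x$ on the decorated graph $\st_x(\Gamma)$, subject to the following for all $g\in G_x$.
\begin{itemize}
\item[(c$'$)] $\varphi_g$ is an automorphism for the order.
\item[(d$'$)] $\varphi_g$ fixes $y$, and is the identity on $G_y$, unless $y<x$.
\item[(g$'$)] $\varphi_g\varphi_k=\varphi_{\varphi_g(k)}\varphi_g$ on $G_z$ if $z<y<x$ and $k\in G_y$.
\end{itemize}
The \emph{quandle product} $Q(\Gamma)$ is the quotient of the free product of the $G_x$ by the relations
\begin{equation}\label{rel}
\varphi_g(k)\,g=\varphi_k(g)\,k\qquad(g\in G_x,\ k\in G_y,\ x,y\text{ adjacent}).
\end{equation}
\end{defin}

If $y\not>x$, then \eqref{rel} reads $gkg^{-1}=\varphi_g(k)$. Let $\hat\varphi_g$ be the permutation of $\bigsqcup_{y\in V}G_y$ that extends $\varphi_g$ by the identity. The group $\Phi$ generated by all the $\hat\varphi_g$ also acts on $V$. We say that $\Gamma$ has \emph{finite holonomy} if $\Phi$ is finite.

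A trickle graph is a quandle system, with $G_x=\langle x\rangle$ cyclic of order $\mu(x)$ and $\varphi_{x^a}(y^b)=\varphi_x^a(y)^b$. Condition (g$'$) is \cite[Lemma 4.7]{BGP}, and $Q(\Gamma)=\Tr(\Gamma)$. The holonomy is finite, because an element of $\Phi$ is determined by its action on $V$.

\subsection{The orthogonal representation -- Results of Section \ref{sec5}}\label{sub22}

Let $\Gamma$ be a trickle graph. Fix a \emph{level function}, that is, a map $h:V\to\{1,\dots,H\}$ that is preserved by every $\varphi_x$ and satisfies $h(y)<h(x)$ when $y<x$. For instance, $h(x)$ can be the largest cardinality of a chain with maximum $x$.

If $\mu(x)=2$, let $E_x=\R$ and $r_x(x)=-1$. Otherwise let $E_x=\R^2$, and let $r_x(x)$ be the rotation of angle $2\pi/\mu(x)$ if $\mu(x)$ is finite, and of angle $\arccos(3/5)$ if not. This defines a faithful representation $r_x$ of $G_x$. Denote by $\langle\cdot,\cdot\rangle$ the standard scalar product of $E_x$ and by $v_x$ its first basis vector. Then
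\begin{equation}\label{neg}
\langle (r_x(g)-1)v_x,v_x\rangle<0\quad\text{for all }g\in G_x\setminus\{1\}.
\end{equation}
Let $K_0\subset\R$ be the field generated by the entries of the matrices $r_x(x)$. Let $T_1,\dots,T_H$ be real numbers that are algebraically independent over $K_0$. Define a symmetric bilinear form on $E=\bigoplus_xE_x$ by setting, for $a\in E_x$ and $b\in E_y$,
\begin{equation}\label{form}
B(a,b)=\begin{cases}
T_{h(x)}^{-1}\langle a,b\rangle&\text{if }x=y,\\
0&\text{if $x,y$ are adjacent},\\
-\langle a,v_x\rangle\langle b,v_y\rangle&\text{otherwise}.
\end{cases}
\end{equation}
Write $E_{<x}$ and $E_{\le x}$ for the sums of the $E_y$ with $y<x$ and $y\le x$. Let $\theta(x)$ be the linear map that equals $r_x(x)$ on $E_x$, sends $E_y$ identically onto $E_{\varphi_x(y)}$ for $y<x$, and is the identity on $E_{\le x}^\perp$. Here ``identically'' means by the identity matrix in the standard bases.

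\begin{thm}\label{thmA}
Let $\Gamma$ be a trickle graph with $n$ vertices, $m$ of which satisfy $\mu(x)\ne2$. Then $\theta$ defines a faithful representation $\Tr(\Gamma)\to\Or(E,B)$. In particular, $\Tr(\Gamma)$ embeds in the compact group $\Or(n+m)$.
\end{thm}

The last assertion follows by choosing $0<T_j<1/n$ for all $j$, which makes $B$ positive definite. Agol \cite{Ago} embedded right-angled Coxeter groups in compact groups by a similar change of parameter. When $\Gamma$ is complete, $\theta$ is a real version of Gobet's representation.

\begin{rem}
The groups $(\Z/2\Z)^n$ and $(\Z/3\Z)^n$ are trickle groups on $n$ vertices. Their faithful real representations have dimension at least $n$ and $2n$, respectively. So neither bound can be lowered.
\end{rem}

\subsection{Embeddings into graph products -- Results of Sections \ref{sec4} and \ref{sec6}}\label{sub23}

\begin{defin}
A \emph{completion} of a quandle system $\Gamma$ is a triple $(\Lambda,F,\rho)$, where $\Lambda$ is a decorated graph containing $\Gamma$ as a full decorated subgraph, $F$ is a group of automorphisms of $\Lambda$, and $\rho:Q(\Gamma)\to F$ is a homomorphism such that $\rho(g)$ restricts to $\varphi_g$ on $\st_x(\Gamma)$ for all $x\in V$ and $g\in G_x$.
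\end{defin}

\begin{prop}\label{propB}
A quandle system with $n$ vertices has a completion $(\Lambda,F,\rho)$ with $n2^n$ vertices in which every $G_\lambda$ is a copy of some $G_x$. If the holonomy is finite, then $F$ is finite.
\end{prop}

A subgroup is a \emph{virtual retract} if it is a retract of a finite index subgroup containing it.

\begin{thm}\label{thmC}
Let $(\Lambda,F,\rho)$ be a completion of a quandle system $\Gamma$. Then $g\mapsto g\,\rho(g)$, for $g$ a syllable, defines an injective homomorphism $\iota:Q(\Gamma)\to P(\Lambda)\rtimes F$. If $F$ is finite, then the image of $\iota$ is a virtual retract.
\end{thm}

\begin{corl}\label{corRF}
Let $\Gamma$ be a quandle system, and let $\Phi_x$ be the stabilizer of $x$ in $\Phi$.
\begin{itemize}
\item[(1)] $Q(\Gamma)$ is residually finite if and only if, for each $x$, the $\Phi_x$-invariant finite index normal subgroups of $G_x$ have trivial intersection. This holds if all the $G_x$ are finitely generated and residually finite.
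\item[(2)] If the holonomy is finite and all the $G_x$ are linear over $\C$, then so is $Q(\Gamma)$.
\item[(3)] If $\Gamma$ is a trickle graph and $\Gamma_1$ is a parabolic subgraph, that is, a full subgraph such that $\varphi_x$ stabilizes $\st_x(\Gamma_1)$ for all $x\in V(\Gamma_1)$, then $\Tr(\Gamma_1)$ is a virtual retract of $\Tr(\Gamma)$.
\end{itemize}
\end{corl}

\subsection{Special cube complexes -- Results of Section \ref{sec7}}\label{sub24}

A group is \emph{virtually compact special} if it has a finite index subgroup that is the fundamental group of a compact non-positively curved cube complex admitting a local isometry to the Salvetti complex of a right-angled Artin group. Such a local isometry is injective on fundamental groups \cite{HW}.

\begin{thm}\label{thmD}
Let $\Gamma$ be a quandle system with finite holonomy. If all the $G_x$ are virtually compact special, then so is $Q(\Gamma)$.
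\end{thm}

\begin{corl}\label{corE}
Let $\Gamma$ be a trickle graph.
\begin{itemize}
\item[(1)] $\Tr(\Gamma)$ is virtually compact special, linear over $\Z$, residually finite, and virtually residually torsion-free nilpotent.
\item[(2)] The word problem in $\Tr(\Gamma)$ is solvable in linear time.
\item[(3)] Suppose that $\mu(x)=\infty$ for all $x$. Then $\Tr(\Gamma)$ is residually torsion-free nilpotent if and only if it is bi-orderable, if and only if $\varphi_x=\id$ for all $x$.
\end{itemize}
\end{corl}

\begin{proof}
Cyclic groups are virtually compact special, so Theorem \ref{thmD} applies. Hence a finite index subgroup $Q_0$ of $\Tr(\Gamma)$ embeds in a finitely generated right-angled Artin group. Right-angled Artin groups are linear over $\Z$ \cite{HsW} and residually torsion-free nilpotent \cite{DK}, which gives (1). Their word problem is solvable in linear time \cite{Wra}. Reidemeister--Schreier rewriting decides in linear time whether a word lies in $Q_0$ and, if so, rewrites it in generators of $Q_0$. This gives (2).

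If all the $\varphi_x$ are trivial in (3), then $\Tr(\Gamma)$ is a right-angled Artin group, so it is residually torsion-free nilpotent and hence bi-orderable. Otherwise take $x,y$ with $\varphi_x(y)\neq y$, and let $s$ be the order of $\varphi_x$. Then $x^s$ commutes with $y$ and $x$ does not, so $x$ and $yxy^{-1}$ are distinct $s$-th roots of $x^s$. Roots are unique in a bi-orderable group, so neither property holds.
\end{proof}

\section{Examples}\label{sec3}

\subsection{Cactus groups}\label{sub31}

The cactus group $J_s$ is a trickle group generated by $\binom s2$ involutions, so it embeds in $\Or(\binom s2)$. The faithful representation in \cite{Yu} has dimension $2^s-s-1$. Theorem \ref{thmA} and Corollary \ref{corE} also apply to the cactus group of any finitely generated Coxeter system, and to the corresponding Artin-cactus group \cite[Subsection 3.1]{BGP}. The virtual cactus group has a trickle subgroup of finite index \cite[Proposition 3.7]{BGP}, so it is virtually compact special and linear over $\Z$.

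\subsection{One parameter is not enough}\label{sub32}

Let $V=\{x,z_1,z_2,z_3,z_4,u,w\}$, with all labels equal to $2$ and with $z_i<x$ as the only order relations. Join all pairs of vertices except
\[
\{u,x\},\ \{u,z_1\},\ \{u,z_2\},\ \{w,x\},\ \{w,z_3\},\ \{w,z_4\}.
\]
Let $\varphi_x=(z_1\,z_3)(z_2\,z_4)$. This is a trickle graph, in which $x$ has level $2$ and the other vertices have level $1$. The definition of $\theta$ makes sense here for all non-zero $T_1,T_2$, and it gives
\[
\theta(x)v_w=v_w+2T_2v_x-T_1(v_{z_1}+v_{z_2}-v_{z_3}-v_{z_4}),\qquad B(v_u,\theta(x)v_w)=2(T_1-T_2).
\]
If $T_1=T_2=t$, then $tB$ is the form with entries $1$, $0$ and $-t$ used in \cite{DJS,Yu}. In that case $\theta(u)$ and $\theta(xwx)$ are reflections in orthogonal vectors, so they commute. But $u$ and $xwx$ do not commute in $\Tr(\Gamma)$, because $u,w,x$ span a parabolic subgraph with group $(\Z/2\Z)^2*\Z/2\Z$ (see \cite[Theorem 2.10]{BGP}). So the one-parameter representation is unfaithful for every $t$.

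\subsection{Relations $xy=zx$ without an order}\label{sub33}

The following example uses the method of Wise \cite{Wis} and Bondarenko--Kivva \cite{BK}. Let
\[
G=\langle x_{i,\varepsilon},\ i\in\Z/4\Z,\ \varepsilon\in\Z/2\Z\mid x_{i,\varepsilon}\,x_{i+1,\delta}=x_{i+1,\delta+\varepsilon}\,x_{i,\varepsilon}\rangle .
\]
Let $\mathcal A$ and $\mathcal B$ be the sets of generators with $i$ even and $i$ odd. Let $\hat G$ be obtained from $G$ by adding a generator $t$ that commutes with $\mathcal A$. All relations of $\hat G$ have the form $xy=zx$, but the generators permute one another in a cycle. We show that $\hat G$ is not residually finite.

The vertex link of the presentation complex of $G$ is complete bipartite, so the universal cover is a product of two trees \cite{Wis}. Hence $\mathcal A$ and $\mathcal B$ are bases of free subgroups with trivial intersection. The rule $c\,b_1\cdots b_\ell=b_1'\cdots b_\ell'\,c'$ defines an action of $\langle\mathcal A\rangle$ on positive words in $\mathcal B$. Encode $x_{1,v_0}x_{3,w_0}x_{1,v_1}x_{3,w_1}\cdots$ by the series $v=\sum v_iz^i$ and $w=\sum w_iz^i$ over $\mathbb F_2$. Then $x_{0,0}$ acts by $(v,w)\mapsto(v+\frac{z}{1+z}w,\,w)$, and $x_{2,0}$ acts by $(v,w)\mapsto(v,\,w+\frac1{1+z}v)$. The product of these two matrices has trace $z/(1+z)^2$, which is transcendental over $\mathbb F_2$. So $x_{0,0}x_{2,0}$ acts with infinite order.

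By Britton's lemma the four elements $btb^{-1}$, $b\in\mathcal B$, are distinct. Suppose that they remain distinct modulo a finite index normal subgroup $N$. If $c\in N\cap\langle\mathcal A\rangle$ and $cb=b'c'$, then $c\,btb^{-1}c^{-1}=b'tb'^{-1}$. Hence $b'=b$ and $c'\in N\cap\langle\mathcal A\rangle$. By induction $N\cap\langle\mathcal A\rangle$ acts trivially on positive words. This is impossible, since it contains a positive power of $x_{0,0}x_{2,0}$.

\section{Isometric actions and completions}\label{sec4}

In this section $\Gamma$ is a quandle system and $Q=Q(\Gamma)$. We write $V_{\le x}=\{y\in V\mid y\le x\}$.

\begin{lem}\label{lem41}
Let $x,y$ be adjacent vertices.
\begin{itemize}
\item[(1)] If $y\not<x$, then $y$ is adjacent to every vertex of $V_{\le x}$.
\item[(2)] If $x\parallel y$, then $V_{\le x}$ and $V_{\le y}$ are disjoint, and each vertex of one is adjacent to each vertex of the other.
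\item[(3)] If $y<x$ and $g\in G_x$, then $\varphi_g(V_{\le y})=V_{\le\varphi_g(y)}$.
\end{itemize}
Moreover, $g\mapsto\hat\varphi_g$ defines a homomorphism $\hat\varphi:Q\to\Phi$.
\end{lem}

\begin{proof}
Part (1) follows from (a) if $y>x$, and from (b) if $y\parallel x$. Part (2) follows by applying (b) twice. Part (3) follows from (a) and (c$'$).

Let $g\in G_x$ and $k\in G_y$. If $x\parallel y$, then $\hat\varphi_g$ and $\hat\varphi_k$ have disjoint supports by (2), so they commute. If $y<x$, then $\hat\varphi_g\hat\varphi_k\hat\varphi_g^{-1}$ and $\hat\varphi_{\varphi_g(k)}$ are supported on the groups $G_z$ with $z<\varphi_g(y)$ by (3), and they agree there by (g$'$).
\end{proof}

Let $A$ be a commutative ring, and let $E=\bigoplus_{x\in V}E_x$ with $E_x=A^{d(x)}$. For $S\subseteq V$ put $E_S=\bigoplus_{x\in S}E_x$. Suppose given a symmetric bilinear form $B$ on $E$ and actions $r_x$ of $G_x$ on $E_x$ by isometries, such that:
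\begin{itemize}
\item[(i)] the Gram matrix of $B$ on $E_S$ is invertible for all $S\subseteq V$;
\item[(ii)] $E_x\perp E_y$ if $x,y$ are adjacent;
\item[(iii)] for $g\in G_x$, $y<x$ and $k\in G_y$ we have $d(\varphi_g(y))=d(y)$ and $r_{\varphi_g(y)}(\varphi_g(k))=r_y(k)$, and the map $\tau_g:E_{<x}\to E_{<x}$ that sends each $E_y$ identically onto $E_{\varphi_g(y)}$ is an isometry.
\end{itemize}
For $g\in G_x$, set $\theta_r(g)=r_x(g)\oplus\tau_g\oplus\id$ on the orthogonal decomposition $E=E_x\oplus E_{<x}\oplus E_{\le x}^\perp$.

\begin{lem}\label{lem42}
The map $\theta_r$ extends to a homomorphism $Q\to\Or(E,B)$. If $g\in G_x$ and $y$ is adjacent to $x$, then $\theta_r(g)$ sends $E_y$ identically onto $E_{\varphi_g(y)}$.
\end{lem}

\begin{proof}
The second assertion holds by definition if $y<x$. Otherwise $\varphi_g(y)=y$, and $E_y\subseteq E_{\le x}^\perp$ by Lemma \ref{lem41}\,(1).

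The map $\theta_r$ is a homomorphism on each $G_x$. Let $x,y$ be adjacent, $g\in G_x$ and $k\in G_y$. If $x\parallel y$, then $E_{\le x}\perp E_{\le y}$ by Lemma \ref{lem41}\,(2), so $\theta_r(g)$ and $\theta_r(k)$ commute. Suppose $y<x$, and put $y'=\varphi_g(y)$ and $k'=\varphi_g(k)$. The isometry $\theta_r(g)$ maps $E_{\le y}$ onto $E_{\le y'}$. Hence $\theta_r(g)\theta_r(k)\theta_r(g)^{-1}$ and $\theta_r(k')$ are both the identity on $E_{\le y'}^\perp$. They agree on $E_{y'}$ by (iii), and on $E_{<y'}$ by (g$'$).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
Take $A=\Z/4\Z$, $E_x=Ae_x$, and all $r_x$ trivial. Let $B(e_x,e_y)$ be $1$ if $x=y$, be $0$ if $x,y$ are adjacent, and be $2$ otherwise. Every principal submatrix of the Gram matrix is the identity modulo $2$, so (i) holds. Conditions (ii) and (iii) are clear.

Let $g\in G_x$. If $y\not<x$, then the orthogonal projection of $e_y$ to $E_{<x}$ vanishes modulo $2$, so $\theta_r(g)e_y\equiv e_y$. It follows that $\theta_r(q)e_y\equiv e_{\hat\varphi(q)(y)}$ modulo $2$ for all $q\in Q$ and $y\in V$.

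Let $V(\Lambda)$ be the set of the $n2^n$ vectors $\lambda\in E$ that are congruent modulo $2$ to some $e_x$, and call $x$ the \emph{type} of $\lambda$. Join two such vectors if they are orthogonal. There are no loops, since $B(\lambda,\lambda)=1$. Let $G_\lambda$ be a copy of $G_x$, where $x$ is the type of $\lambda$. Then $x\mapsto e_x$ identifies $\Gamma$ with a full decorated subgraph of $\Lambda$.

Let $\rho(q)$ act by $\theta_r(q)$ on the vertices and by $\hat\varphi(q)$ on the vertex groups. These two actions are compatible by the congruence above. Put $F=\rho(Q)$. By Lemma \ref{lem42}, and since $\theta_r(g)e_x=e_x$ for $g\in G_x$, this is a completion. Finally, $F$ is finite if $\Phi$ is, because $E$ is finite.
\end{proof}

Now fix a completion $(\Lambda,F,\rho)$. A \emph{word} is a sequence $(g_1,\dots,g_\ell)$ of syllables $g_i\in G_{x_i}$, with $x_i\in V$. A \emph{swap} replaces two consecutive letters $(g,k)$ at adjacent vertices $(x,y)$ by $(k',g')=(\varphi_g(k),\varphi_k^{-1}(g))$. These are the moves of type II in \cite{BGP}. If $(y',x')$ are the vertices of $(k',g')$, then
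\begin{equation}\label{swap}
gk=k'g',\qquad\varphi_g(y)=y',\qquad\varphi_{k'}(x')=x .
\end{equation}
Indeed, $g'=g$ if $y\not>x$, and $k'=k$ if $y>x$. We follow letters through swaps, regarding $g'$ as the same letter as $g$ and $k'$ as the same letter as $k$.

A word is \emph{reduced} if no sequence of swaps produces two consecutive letters at the same vertex. A shortest word representing a given element is reduced. Swaps preserve reducedness, and a factor (a block of consecutive letters) of a reduced word is reduced.

The \emph{label} of the $i$-th letter is $\lambda_i=\rho(g_1\cdots g_{i-1})(x_i)\in V(\Lambda)$. Let $\prec$ be the partial order on the letters generated by $i\prec i'$ whenever $i<i'$ and $\lambda_i,\lambda_{i'}$ are equal or non-adjacent. This is the heap of the sequence of labels, in the sense of \cite{Vie}.

\begin{lem}\label{lem43}
\begin{itemize}
\item[(1)] The vertices $x_i,x_{i+1}$ are equal (resp.\ adjacent) if and only if the labels $\lambda_i,\lambda_{i+1}$ are.
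\item[(2)] A swap changes neither the label of any letter nor the order $\prec$.
\item[(3)] Every linear extension of $\prec$ is realized by a sequence of swaps.
\item[(4)] The order $\prec$ of a factor is the restriction of that of the word.
\end{itemize}
\end{lem}

\begin{proof}
The automorphism $\rho(g_1\cdots g_i)$ sends $(x_i,x_{i+1})$ to $(\lambda_i,\lambda_{i+1})$, and $\Gamma$ is full in $\Lambda$. This proves (1). Part (2) follows from \eqref{swap} and (1). Any two linear extensions of a finite poset are related by exchanges of consecutive incomparable elements. Such elements have adjacent labels, so they can be swapped by (1). This proves (3). The labels of a factor differ from its labels in the whole word by one automorphism of $\Lambda$, which proves (4).
\end{proof}

\section{The orthogonal representation}\label{sec5}

In this section $\Gamma$ is a trickle graph, and the notation is that of Subsection \ref{sub22}. Put $K_j=K_0(T_1,\dots,T_j)$. We work over $K_H$ and treat the $T_j$ as indeterminates. We keep the usual order on $K_0$, and we order $K_j$ by declaring a polynomial in $T_j$ over $K_{j-1}$ to be positive if its leading coefficient is. All inequalities below refer to this order, not to the order of $\R$.

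The Gram determinant of $B$ on $E_S$ is a polynomial in the $T_j^{-1}$ whose term of highest total degree is the product of the diagonal entries. So (i) holds. Conditions (ii) and (iii) hold because each $\varphi_x$ preserves adjacency, $\mu$ and $h$. By Lemma \ref{lem42}, $\theta=\theta_r$ is a representation.

For $j\ge1$, let $\theta_j$ be the representation given by Lemma \ref{lem42} when $r_x$ is replaced by the trivial action for all $x$ with $h(x)\ge j$. Let $\pi_x$ be the $B$-orthogonal projection onto $E_x$. For $g\in G_x$ we have
\begin{equation}\label{split}
\theta(g)=\theta_j(g)\ \text{ if }h(x)<j,\qquad\theta(g)=\theta_j(g)+(r_x(g)-1)\pi_x\ \text{ if }h(x)=j .
\end{equation}
If $h(x)\ge j$, then $\theta_j(g)$ is the identity on $E_x$. Below, $\delta_{x,y}$ is the Kronecker symbol.

\begin{lem}\label{lem51}
Let $\Theta$ be a product of maps $\theta_j(g)$, where the $g$ are syllables of level at most $j$. Let $x,y$ be vertices of level at least $j$. Then there is $\beta\in K_{j-1}$ such that, for all $a\in E_x$ and $b\in E_y$,
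\[
B(a,\Theta b)=\beta\,\langle a,v_x\rangle\langle b,v_y\rangle+\delta_{x,y}\,T_{h(x)}^{-1}\langle a,b\rangle .
\]
In particular, if $h(x)=j$, then $\pi_x\Theta b=T_j\,\beta\,\langle b,v_y\rangle v_x+\delta_{x,y}\,b$.
\end{lem}

\begin{proof}
Let $D$ be the sum of the $E_z$ with $h(z)<j$. Each factor of $\Theta$ has the form $1+(\alpha-1)\pi_S$, where $E_S\subseteq D$, $\pi_S$ is the orthogonal projection onto $E_S$, and $\alpha$ is an automorphism of $E_S$ defined over $K_0$. The projection $\pi_S$ is computed from the rows of the Gram matrix that correspond to $S$, and these have entries in $K_{j-1}$. Hence $\Theta$ is defined over $K_{j-1}$, it fixes $D^\perp$ pointwise, and $(\Theta-1)E\subseteq D$.

The vector $b-\langle b,v_y\rangle v_y$ lies in $D^\perp$, so $\Theta b=b+\langle b,v_y\rangle c$, where $c=\Theta v_y-v_y\in D$. Moreover $B(a,c)=\langle a,v_x\rangle B(v_x,c)$, and $B(v_x,c)\in K_{j-1}$. Adding the value of $B(a,b)$ from \eqref{form} gives the first formula. The second follows from it, since $B(a,\pi_x\Theta b)=B(a,\Theta b)$ for all $a\in E_x$.
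\end{proof}

\begin{prop}\label{prop52}
Let $j\ge0$ and let $(g_0,g_1,\dots,g_{\ell+1})$ be a reduced word. Suppose that $g_1,\dots,g_\ell$ have level at most $j$, that $g_0$ and $g_{\ell+1}$ have level greater than $j$, and that $0\prec\ell+1$. Then there is $\gamma\in K_j$ with $\gamma<0$ such that
\[
B\big(v_{x_0},\theta(g_1\cdots g_\ell)\,v_{x_{\ell+1}}\big)=\gamma+\delta_{x_0,x_{\ell+1}}T_{h(x_0)}^{-1}.
\]
\end{prop}

\begin{proof}
We use induction on $j$. If $j=0$, then $\ell=0$. The vertices $x_0,x_1$ are distinct because the word is reduced, and non-adjacent because $0\prec1$. So $\gamma=-1$.

Let $j\ge1$, and let $J$ be the set of letters of level $j$. For $i<i'$ in $J\cup\{0,\ell+1\}$, put $\Theta_{i,i'}=\theta_j(g_{i+1}\cdots g_{i'-1})$. Let $\beta(i,i')\in K_{j-1}$ be the scalar that Lemma \ref{lem51} attaches to $\Theta_{i,i'}$, $x_i$ and $x_{i'}$. To each letter attach the subspace and the vector
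\[
Z_i=\theta_j(g_0\cdots g_{i-1})E_{x_i},\qquad z_i=\theta_j(g_0\cdots g_{i-1})v_{x_i}.
\]
By \eqref{swap} and Lemma \ref{lem42}, swaps change neither $Z_i$ nor $z_i$. They also preserve the level of each letter. For $i<i'$ in $J\cup\{0,\ell+1\}$, the isometry $\theta_j(g_i)$ is the identity on $E_{x_i}$. Hence
\begin{equation}\label{pair}
B(z_i,z_{i'})=B(v_{x_i},\Theta_{i,i'}v_{x_{i'}}),
\end{equation}
and $Z_i\perp Z_{i'}$ if and only if $E_{x_i}\perp\Theta_{i,i'}E_{x_{i'}}$.

\smallskip
{\it Claim 1.} If $i,i'$ are incomparable for $\prec$, then $E_{x_i}\perp\Theta_{i,i'}E_{x_{i'}}$.

{\it Proof of Claim 1.} Some linear extension makes these two letters consecutive. Realize it by swaps. In the new word their vertices are adjacent, by Lemma \ref{lem43}. So $Z_i\perp Z_{i'}$.

\smallskip
{\it Claim 2.} If $i\prec i'$ and no $l\in J$ satisfies $i\prec l\prec i'$, then $\beta(i,i')<0$.

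{\it Proof of Claim 2.} Choose a linear extension that lists first the letters $l$ with $l\not\succeq i$, then those with $i\preceq l\preceq i'$, and then the others. Realize it by swaps, and consider the factor of the new word that runs from $i$ to $i'$. The letter $0$ is minimal for $\prec$ and the letter $\ell+1$ is maximal, so the inner letters of this factor have level less than $j$. By Lemma \ref{lem43} the factor satisfies the hypotheses of the proposition for $j-1$, and $\theta=\theta_j$ on its inner letters.

Apply \eqref{pair} to the new word. By induction, $B(z_i,z_{i'})$ equals $\gamma'$ or $\gamma'+T_{h(x_i)}^{-1}$, where $\gamma'\in K_{j-1}$ is negative. In the original word, Lemma \ref{lem51} shows that it equals $\beta(i,i')$ or $\beta(i,i')+T_{h(x_i)}^{-1}$. Since $T_{h(x_i)}\notin K_{j-1}$, we get $\beta(i,i')=\gamma'$. This proves Claim 2.

\smallskip
Now expand $\theta(g_1)\cdots\theta(g_\ell)$ using \eqref{split}. Put $R_i=r_{x_i}(g_i)-1$. The quantity in the statement becomes $\sum_{I\subseteq J}t_I$, where, for $I=\{i_1<\dots<i_s\}$, $i_0=0$ and $i_{s+1}=\ell+1$,
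\[
t_I=B\big(v_{x_0},\ \Theta_{i_0,i_1}R_{i_1}\pi_{x_{i_1}}\Theta_{i_1,i_2}\cdots R_{i_s}\pi_{x_{i_s}}\Theta_{i_s,i_{s+1}}v_{x_{\ell+1}}\big).
\]
Let $t'_\emptyset=t_\emptyset-\delta_{x_0,x_{\ell+1}}T_{h(x_0)}^{-1}$, and let $t'_I=t_I$ for $I\neq\emptyset$. We must show that $\gamma=\sum_It'_I$ is a negative element of $K_j$.

Apply Lemma \ref{lem51} from right to left, noting that $x_0$ and $x_{\ell+1}$ differ from all vertices of level $j$. We find that $t'_I$ is a polynomial in $T_j$ over $K_{j-1}$ of degree at most $s$, and that its coefficient of $T_j^s$ is
\begin{equation}\label{lead}
\prod_{e=0}^s\beta(i_e,i_{e+1})\ \prod_{e=1}^s\langle R_{i_e}v_{x_{i_e}},v_{x_{i_e}}\rangle .
\end{equation}
Call $I$ a \emph{chain} if $i_0\prec i_1\prec\dots\prec i_{s+1}$. The empty set is a chain by hypothesis. If $I$ is not a chain, then $t'_I=0$ by Claim 1. Let $s$ be the largest cardinality of a chain. For a chain of cardinality $s$, Claim 2 applies to every pair $(i_e,i_{e+1})$. Together with \eqref{neg}, this shows that \eqref{lead} is a product of $2s+1$ negative factors. Hence $\gamma$ is a polynomial in $T_j$ of degree $s$ with negative leading coefficient.
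\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $q\ne1$ be represented by a reduced word $(g_1,\dots,g_\ell)$. Form a trickle graph $\Gamma^+$ by adding to $\Gamma$ an isolated vertex $\omega$, incomparable with all others, with label $2$ and level $H+1$. Let $\theta^+$ be its representation on $E^+=E\oplus E_\omega$, with a new indeterminate $T_{H+1}$.

The word $(\omega,g_1,\dots,g_\ell,\omega)$ is reduced, because $\ell\ge1$ and its end letters cannot be swapped. For the same reason, Lemma \ref{lem43}\,(3) shows that $0\prec\ell+1$. By Proposition \ref{prop52},
\[
B(v_\omega,\theta^+(q)v_\omega)=\gamma+B(v_\omega,v_\omega)\quad\text{with }\gamma\neq0 ,
\]
so $\theta^+(q)\ne\id$. But $\theta^+(q)=\theta(q)\oplus\id$ on $E^+=E\oplus E^\perp$, since this holds for the generators of $\Tr(\Gamma)$. Therefore $\theta(q)\neq\id$.
\end{proof}

\section{Embeddings into graph products}\label{sec6}

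Let $(\Lambda,F,\rho)$ be a completion of a quandle system $\Gamma$. Put $Q=Q(\Gamma)$, $P=P(\Lambda)$ and $W=P\rtimes F$. We use two results of Green \cite{Gre}. First, a non-empty product of syllables is non-trivial in $P$ if no sequence of exchanges of consecutive syllables at adjacent vertices brings together two syllables at the same vertex. Second, graph products of finite groups are residually finite.

The first half of the proof below follows \cite{Mos,Yu}. The second half adapts the canonical retraction of \cite{HW}, in the form given by Shepherd \cite{She}; see also \cite{Gen20}.

\begin{proof}[Proof of Theorem \ref{thmC}]
The map $\iota$ is a homomorphism on each $G_x$, because $\rho(G_x)$ fixes $G_x$ pointwise. Let $x,y$ be adjacent with $y\not>x$, let $g\in G_x$ and $k\in G_y$, and put $k'=\varphi_g(k)$. Then
\[
\iota(g)\iota(k)=g\,k'\,\rho(gk),\qquad\iota(k')\iota(g)=k'\,g\,\rho(k'g).
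\]
These are equal, since $g$ and $k'$ commute in $P$ and $gk=k'g$ in $Q$. So $\iota$ is well defined.

Write $\iota(q)=p(q)\rho(q)$ with $p(q)\in P$. If $q$ is represented by a reduced word $(g_1,\dots,g_\ell)$, then $p(q)=a_1\cdots a_\ell$, where $a_i=\rho(g_1\cdots g_{i-1})(g_i)$ is a syllable at the vertex $\lambda_i$. By Lemma \ref{lem43}, exchanges in this product correspond to swaps in the word. Green's theorem then gives $p(q)\ne1$ for $q\ne1$. So $\iota$ is injective. The map $p$ is injective too, since $p(q)=p(q')$ implies $p(q^{-1}q')=1$.

Next we construct an action of $W$ on $F\times Q$. The group $F$ acts by left multiplication on the first factor. For $\lambda\in V(\Lambda)$, let $D_\lambda=\{(f,q)\mid f^{-1}(\lambda)\in V\}$. An element $a\in G_\lambda$ fixes the points outside $D_\lambda$, and acts on $D_\lambda$ by
\[
a\cdot(f,q)=(f\rho(g)^{-1},\,gq),\qquad\text{where }g=f^{-1}(a).
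\]

Let $\kappa$ be equal or adjacent to $\lambda$, let $b\in G_\kappa$, and let $(f,q)\in D_\lambda\cap D_\kappa$. Put $k=f^{-1}(b)$. Since $\Gamma$ is full in $\Lambda$, the vertex $f^{-1}(\kappa)$ lies in the star of $f^{-1}(\lambda)$ in $\Gamma$. Hence $(f\rho(g)^{-1})^{-1}(b)=\varphi_g(k)$. Thus $a\cdot(f,q)\in D_\kappa$, and
\[
b\cdot(a\cdot(f,q))=(f\rho(s)^{-1},\,sq),\qquad\text{where }s=\varphi_g(k)\,g .
\]
For $\kappa=\lambda$ we have $s=kg$, so we have defined an action of $G_\lambda$. For $\kappa$ adjacent to $\lambda$, it follows that $G_\lambda$ preserves $D_\kappa$ and its complement, and symmetrically. So $a$ and $b$ commute outside $D_\lambda\cap D_\kappa$, and they commute on it by \eqref{rel}. Finally, for $f_1\in F$, the element $f_1af_1^{-1}$ acts as $f_1(a)$ by definition. We have obtained an action of $W$.

This action commutes with right multiplication by $Q$ on the second factor. So $W$ permutes the sets $\{f\}\times Q$, and the stabilizer $W_0$ of $\{1\}\times Q$ has finite index if $F$ is finite. Each $w\in W_0$ acts on $\{1\}\times Q$ as left multiplication by some $R(w)\in Q$, and $R:W_0\to Q$ is a homomorphism. For a syllable $g$ of $\Gamma$ we have $\iota(g)\cdot(1,q)=g\cdot(\rho(g),q)=(1,gq)$. Hence $\iota(Q)\subseteq W_0$ and $R\circ\iota=\id$.
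\end{proof}

\begin{proof}[Proof of Corollary \ref{corRF}]
We use the completion of Proposition \ref{propB}. By Theorem \ref{thmC}, each $G_x$ embeds in $Q$.

(1) On each $G_y$, the map $\hat\varphi_g$ is either the identity or conjugation by $g$. So, if $N$ is a finite index normal subgroup of $Q$, then $\Phi$ permutes the subgroups $N\cap G_x$. This shows that the condition is necessary.

Conversely, assume the condition, and let $q\neq1$ be represented by a reduced word $(g_1,\dots,g_\ell)$. For each $i$, choose a $\Phi_{x_i}$-invariant finite index normal subgroup of $G_{x_i}$ that avoids $g_i$. Transport it by $\Phi$ along the orbit of $x_i$, and take the whole group $G_y$ at the other vertices. Intersecting over $i$ gives a $\Phi$-invariant family of finite index normal subgroups $N_x\le G_x$ with $g_i\notin N_{x_i}$. Put $N_\lambda=N_x$ for $\lambda$ of type $x$, and let $\bar P$ be the graph product of the finite groups $G_\lambda/N_\lambda$. Then $F$ acts on $\bar P$ through a finite group $\bar F$, and $\bar P\rtimes\bar F$ is residually finite. No $a_i$ lies in $N_{\lambda_i}$, so the image of $p(q)$ in $\bar P$ is non-trivial by Green's theorem. Hence $q$ survives in a finite quotient.

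The last assertion holds because, in a finitely generated residually finite group, the characteristic subgroups of finite index have trivial intersection.

(2) A graph product of finitely many groups that are linear over $\C$ is linear over $\C$ \cite{BN}. So $P$, and its finite extension $W$, are linear.

(3) Composing $\rho$ with $\Tr(\Gamma_1)\to\Tr(\Gamma)$ gives a completion of $\Gamma_1$ with the same $\Lambda$ and $F$. By Theorem \ref{thmC}, $\Tr(\Gamma_1)$ is a virtual retract of $W$, hence of the intermediate subgroup $\Tr(\Gamma)$.
\end{proof}

\section{Special cube complexes}\label{sec7}

Assume the hypotheses of Theorem \ref{thmD}. Take the completion of Proposition \ref{propB}, so that $F$ is finite, and keep the notation of Section \ref{sec6}. We first build a cube complex $X$ for $P$. It is the usual polyhedral product construction for graph products (compare \cite{JS,HWY}), and we give the details that we need. Then we show that $p(Q)$ spans a convex subcomplex.

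For each $\lambda$, choose a finite index normal subgroup $N_\lambda\le G_\lambda$, a free cocompact action of $N_\lambda$ on a CAT(0) cube complex, and an $N_\lambda$-invariant local isometry from that complex to a Salvetti complex. Attach to the complex, $N_\lambda$-equivariantly, one pendant edge for each element of $G_\lambda$, and identify the free ends with $G_\lambda$. Call the result $X_\lambda$. After adding one circle to the Salvetti complex for each orbit of pendant edges, we get an $N_\lambda$-invariant local isometry $s_\lambda$ from $X_\lambda$ to a Salvetti complex $S_\lambda$.

Let $\varepsilon_\lambda:P\to G_\lambda$ be the natural retraction. For a clique $\sigma$ of $\Lambda$, possibly empty, put $P_\sigma=\prod_{\lambda\in\sigma}G_\lambda\le P$. For each coset $C=pP_\sigma$, take a copy $X(C)$ of $\prod_{\lambda\in\sigma}X_\lambda$, called a \emph{block}. If $C'=p'P_{\sigma'}\subseteq C$, identify $X(C')$ with the subcomplex of $X(C)$ on which the $\lambda$-coordinate equals $\varepsilon_\lambda(p')$ for all $\lambda\in\sigma\setminus\sigma'$. Let $X$ be the resulting cube complex. We identify $P$ with the set of blocks $X(\{p\})$, which are points.

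Each point of $X$ lies in a smallest block $X(C)$, namely the one in which none of its coordinates lies in the corresponding $G_\lambda$. The blocks containing the point are the $X(C'')$ with $C''\supseteq C$. Each edge of $X$ has a \emph{direction} $\lambda\in V(\Lambda)$, which is the coordinate that varies along it.

The subgroup $P_0=\bigcap_\lambda\varepsilon_\lambda^{-1}(N_\lambda)$ has finite index in $P$. It acts on $X$: an element $u$ sends $X(C)$ to $X(uC)$, acting by $\varepsilon_\lambda(u)$ on the $\lambda$-coordinate.

\begin{lem}\label{lem71}
The complex $X$ is locally finite and CAT(0). The group $P_0$ acts freely on it, and there is a $P_0$-invariant local isometry from $X$ to a Salvetti complex.
\end{lem}

\begin{proof}
Let $\xi$ be a vertex with smallest block $X(pP_\sigma)$ and coordinates $(\xi_\lambda)_{\lambda\in\sigma}$. There is exactly one edge at $\xi$ in each direction $\kappa\notin\sigma$ such that $\sigma\cup\{\kappa\}$ is a clique. The link of $\xi$ is the join of the links of the $\xi_\lambda$ with the flag complex spanned in $\Lambda$ by these $\kappa$. So it is a finite flag complex.

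The complex $X$ is connected, since $p$ and $pa$ lie in a common block for each syllable $a$. Let $\tilde X\to X$ be a covering. Blocks are simply connected, so they lift. For $\tilde p$ above $p\in P$ and $a\in G_\lambda$, let $\tilde p\cdot a$ be the point above $pa$ in the lift of $X(pG_\lambda)$ through $\tilde p$. Each defining relation of $P$ takes place in a single block, so this defines a right action of $P$ on the preimage of $P$. An orbit of this action is a section over $P$, and it sends each coset $C$ into a single lift of $X(C)$. These lifts are compatible with inclusions of blocks, so they form a section over $X$. Hence $X$ is simply connected, and it is CAT(0) by Gromov's link criterion.

Suppose that $u\in P_0$ fixes a point with smallest block $X(pP_\sigma)$. Then $u\in pP_\sigma p^{-1}$. For $\lambda\in\sigma$, the element $\varepsilon_\lambda(u)$ fixes a point of $X_\lambda$, so it is trivial. Hence $u=1$.

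Let $S$ be the union, over all cliques $\sigma$, of the subproducts $\prod_{\lambda\in\sigma}S_\lambda$ of $\prod_\lambda S_\lambda$. This is a Salvetti complex. The maps $\prod_{\lambda\in\sigma}s_\lambda$ on the blocks define a $P_0$-invariant map $X\to S$. At a vertex, distinct edges of the same direction have distinct images, and they span a square if and only if their images do. Edges of different directions span a square if and only if the directions are adjacent in $\Lambda$, and the same is true of their images. Since links are flag, the map is a local isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Recall that $p:Q\to P$ is injective. For $y=p(q)$, put $V_y=\rho(q)(V)\subseteq V(\Lambda)$. We claim that
\begin{equation}\label{conv}
ya\in p(Q)\quad\text{and}\quad V_{ya}\cap\st_\lambda(\Lambda)=V_y\cap\st_\lambda(\Lambda)\qquad\text{for }\lambda\in V_y,\ a\in G_\lambda .
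\end{equation}
Indeed, write $\lambda=\rho(q)(x)$ and $a=\rho(q)(g)$ with $g\in G_x$. Then $ya=p(qg)$. The automorphism $\rho(g)$ preserves both $\st_x(\Lambda)$ and $\st_x(\Gamma)$, and the latter has vertex set $V\cap\st_x(\Lambda)$. This proves \eqref{conv}.

Call a coset $yP_\sigma$ \emph{admissible} if $y\in p(Q)$ and $\sigma\subseteq V_y$. By \eqref{conv}, every element $y'$ of such a coset satisfies $y'\in p(Q)$ and $\sigma\subseteq V_{y'}$. So admissibility does not depend on the representative, and it passes to smaller cosets. Let $Y$ be the union of the blocks of the admissible cosets. It is connected, because $p(q)$ and $p(qg)$ lie in a common admissible block for every syllable $g$.

Let $\xi$ be a vertex of $Y$, with smallest block $X(yP_\sigma)$. For a clique $\sigma'\supseteq\sigma$, the coset $yP_{\sigma'}$ is admissible if and only if $\sigma'\subseteq V_y$. So the link of $\xi$ in $Y$ is the full subcomplex of its link in $X$ spanned by the edges with direction in $V_y$. Thus $Y$ is connected and locally convex in $X$. It is therefore convex, and CAT(0) \cite[Proposition II.4.14]{BH}.

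The subgroup $Q_0=\iota^{-1}(P_0)$ has finite index in $Q$. For $u\in Q_0$ and $q\in Q$ we have $p(uq)=\iota(u)p(q)$ and $\rho(uq)=\rho(q)$. Hence $Q_0$ acts freely on $Y$, with finitely many orbits on $p(Q)$. Each $X_\lambda$ lies in a bounded neighborhood of $G_\lambda$, so $Y$ lies in a bounded neighborhood of $p(Q)$. Since $Y$ is locally finite, $Q_0\backslash Y$ is compact. Its fundamental group is $Q_0$, and by Lemma \ref{lem71} it admits a local isometry to a Salvetti complex.
\end{proof}

\end{document}
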